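# Sharp relations between black-hole kicks, multipole asymmetries and memory

Claude

*Autonomous unpublished manuscript*

The kick of a binary black-hole remnant is produced by the interference of the symmetric and antisymmetric parts of the gravitational waveform. Numerical studies indicate that large kicks require large multipole asymmetries, and that the phase difference of the dominant multipoles decides how much of the available kick is realized. Here we turn both observations into exact statements that include all multipoles and cannot be improved. First, we prove that the kick vector lies in an ellipsoid fixed by the symmetric and antisymmetric radiated energies and by the quadrupolar nonlinear memory. Every point inside this ellipsoid is reached by some waveform. Second, we determine the exact interval of kicks compatible with any finite set of known multipoles and given energies in the unknown ones. For the usual truncations, its end points follow from minimizing an elementary function of one variable. This provides optimal error bars for kicks computed from waveform models, and it decides when the dominant phase difference fixes the kick direction. We also show that a narrow-band asymmetry perpendicular to the symmetric waveform is largely equivalent to a displacement of the source, and we give a bound that does not depend on this displacement.

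## I. INTRODUCTION

Gravitational waves (GWs) from a binary black hole (BBH) generally carry net linear momentum, and the remnant recoils accordingly [1,2]. Spins in the orbital plane make the emission above and below that plane unequal. The resulting kicks reach thousands of kilometers per second [3–6], enough to remove the remnant from most host environments [7].

In a multipole expansion, this imbalance appears as a difference between the $+m$ and $-m$ multipoles. Waveform models include it to varying degrees. NRSur7dq4 contains all asymmetries with $\ell\le4$ [8], IMRPhenomXO4a contains the dominant one [9], and a recent extension of SEOBNRv5PHM contains those with $\ell=m\le4$ [10]. Each model predicts a kick from finitely many multipoles.

Mielke *et al.* [11] expressed the out-of-plane momentum flux through symmetric and antisymmetric amplitudes and phases. From surrogate and numerical relativity (NR) waveforms they concluded that the range of kicks widens with the asymmetry, and that the dominant phase difference near merger selects the kick within this range. A subsequent study [12] found that subdominant asymmetries change the kick by up to 210 km/s and can outweigh the dominant one. Separately, Fell [13] determined the largest ratio of momentum to energy for radiation with $\ell\le L$. That bound does not involve the asymmetry, and it tends to the trivial value one as $L\to\infty$.

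To our knowledge, two questions remain open. How large can the kick be for a given asymmetry? And by how much can it differ from the value given by the multipoles we know? We answer both exactly. No post-Newtonian, slow-variation or quasicircular approximation enters the two main results. They hold for every waveform of finite energy, and they are optimal within that class. We do not claim that BBHs reach the extremal values.

Section II fixes the notation and reviews earlier results. In Sec. III we derive the kick range allowed by the asymmetry. In Sec. IV we find the kick interval that follows from finitely many multipoles and apply it to the dominant phase difference.

## II. PRELIMINARIES

We set $G=c=1$ and quote velocities in km/s where this is more familiar.

### A. Multipole asymmetries

Let $h=h_+-ih_\times$ be the strain and $\vec n$ the direction of emission. We work with the normalized news

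$$
N(t,\vec n)=\lim_{r\to\infty}\frac{r\dot h}{\sqrt{16\pi}}=\sum_{\ell\ge2}\sum_{m=-\ell}^{\ell}N_{\ell,m}(t)\,{}^{-2}Y_{\ell,m}(\vec n)
\tag{1}
$$

and the real inner product

$$
\langle f,g\rangle=\mathrm{Re}\int dt\oint d\Omega\,f^*g .
\tag{2}
$$

The radiated energy is $E=\|N\|^2$. By a waveform we mean any $N$ with $0<E<\infty$.

Boyle *et al.* [14] introduced two operators of the form

$$
(ZN)(t,\vec n)=N^*(t,R\vec n).
\tag{3}
$$

In the *mirror* case, $R$ is the reflection $z\to-z$. In the *antipodal* case, $R\vec n=-\vec n$. On the multipoles they act as

$$
(ZN)_{\ell,m}=\begin{cases}(-1)^{\ell}N^*_{\ell,-m}&\text{(mirror)},\\ (-1)^{\ell+m}N^*_{\ell,-m}&\text{(antipodal)}.\end{cases}
\tag{4}
$$

In both cases $Z$ is real-linear, preserves Eq. (2) and satisfies $Z^2=1$. It is therefore a symmetric operator. We define

$$
N^\pm=\tfrac12(1\pm Z)N,\qquad E^\pm=\|N^\pm\|^2,\qquad \eta=\frac{2\sqrt{E^+E^-}}{E}.
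\tag{5}
$$

The two parts are orthogonal, so $E=E^++E^-$ and $0\le\eta\le1$.

The mirror case gives the symmetric and antisymmetric waveforms of Refs. [11,12]. In the antipodal case, $N^-$ collects the mirror-antisymmetric multipoles of even $m$ and the mirror-symmetric multipoles of odd $m$. The antipodal energies are invariant under rotations, so they require no choice of orbital plane. Our derivations cover both cases at once.

### B. Remnant kick velocity and memory

The radiated momentum and the second moments of the radiated energy are

$$
P_i=\langle N,n_iN\rangle,\qquad \mathcal M_{ij}=\langle N,n_in_jN\rangle .
\tag{6}
$$

The matrix $\mathcal M$ is positive definite and has trace $E$. A remnant of mass $m_f$ receives the kick $\vec v=-\vec P/m_f$.

For a unit vector $\vec k$, let $X_k$ denote multiplication by $\vec k\cdot\vec n$. For $\vec k$ along the $z$ axis we write $X$. This operator preserves $m$ and acts as [15]

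$$
(XN)_{\ell,m}=c_{\ell,m}N_{\ell,m}+d_{\ell,m}N_{\ell-1,m}+d_{\ell+1,m}N_{\ell+1,m},
\tag{7}
$$

with

$$
c_{\ell,m}=\frac{2m}{\ell(\ell+1)},\qquad
d_{\ell,m}=\frac1\ell\sqrt{\frac{(\ell^2-4)(\ell^2-m^2)}{4\ell^2-1}} .
\tag{8}
$$

In particular, $c_{2,2}=2/3$ and $d_{3,2}^2=5/63$.

From now on we assume $R\vec k=-\vec k$. This singles out the $z$ axis in the mirror case and allows every direction in the antipodal case. Then $X_kZ=-ZX_k$, and hence

$$
\vec k\cdot\vec P=2\langle N^+,X_kN^-\rangle .
\tag{9}
$$

The interference formula (9) goes back to Boyle *et al.* [14]. Ma *et al.* [16] used its dominant term to study superkicks, and Eq. (20) of Ref. [11] is its multipole expansion in amplitudes and phases.

The angular distribution of energy, $F(\vec n)=\int dt\,|N|^2$, also determines the nonlinear (null) memory [17,18],

$$
r\,\Delta h_{\ell,m}=16\pi\sqrt{\frac{(\ell-2)!}{(\ell+2)!}}\oint d\Omega\,F\,Y^*_{\ell,m}.
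\tag{10}
$$

The five $\ell=2$ memory multipoles are thus equivalent to the trace-free part of $\mathcal M$. Inserting $Y_{2,0}=\sqrt{5/(16\pi)}\,(3n_z^2-1)$ gives

$$
\mathcal M_{zz}=\frac E3+\frac{r\,\Delta h_{2,0}}{\sqrt{30\pi}} .
\tag{11}
$$

The two main results below use only the square integrability of $N$. They also apply to a finite time window, and to multipoles in a coprecessing frame. In the latter case, $P_z$ and $\mathcal M$ denote the expressions (6) evaluated in that frame, as is done for the kick in Ref. [11]. They are the physical momentum and memory source when the frame is inertial.

## III. KICK RANGE ALLOWED BY THE MULTIPOLE ASYMMETRY

In this section we determine which kicks are compatible with a given asymmetry. We then examine how the answer depends on the multipole content and on the origin of the coordinates.

### A. Kick-asymmetry-memory relation

**Result 1.** *Every waveform satisfies*

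$$
(\vec k\cdot\vec P)^2\le\frac{4E^+E^-}{E}\;\vec k\cdot\mathcal M\vec k .
\tag{12}
$$

*With the mirror energies, this bounds the out-of-plane kick,*

$$
P_z^2\le\frac{4E^+E^-}{E}\left(\frac E3+\frac{r\,\Delta h_{2,0}}{\sqrt{30\pi}}\right).
\tag{13}
$$

*With the antipodal energies, it confines the whole kick vector to an ellipsoid,*

$$
\vec P\cdot\mathcal M^{-1}\vec P\le\frac{4E^+E^-}{E}.
\tag{14}
$$

*Conversely, take any $E^\pm>0$, any positive definite $\mathcal M$ of trace $E^++E^-$, and any $\vec P$ that satisfies Eq. (14) strictly. Then a smooth waveform of finite duration has exactly these values. The same holds for Eq. (13), with any $0<\mathcal M_{zz}<E$.*

To prove the inequality, we use $\langle N,ZN\rangle=E^+-E^-$ and introduce

$$
V=N-\frac{E^+-E^-}{E}\,ZN,\qquad \|V\|^2=E-\frac{(E^+-E^-)^2}{E}=\frac{4E^+E^-}{E}.
\tag{15}
$$

The operators $X_k$ and $Z$ are symmetric and anticommute, so $\langle X_kN,ZN\rangle=0$. Therefore $\vec k\cdot\vec P=\langle X_kN,V\rangle$. Since $\|X_kN\|^2=\vec k\cdot\mathcal M\vec k$, the Cauchy-Schwarz inequality gives Eq. (12). This step is a version of the uncertainty relation for anticommuting observables [19]. Equation (13) follows from Eq. (11), and Eq. (14) follows by taking $\vec k\propto\mathcal M^{-1}\vec P$.

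For the converse, let $b$ be a smooth waveform of finite duration and unit norm that is supported in the hemisphere $\vec k\cdot\vec n>0$. Consider

$$
N=\sqrt{\frac{E^+}{2}}\,(1+Z)\,b+\sqrt{\frac{E^-}{2}}\,(1-Z)\,(e^{i\zeta}b).
\tag{16}
$$

The supports of $b$ and $Zb$ are disjoint, so this waveform has the energies $E^\pm$. It emits the angular pattern of $b$ with weight $E(1+\eta\cos\zeta)/2$ and the reflected pattern with weight $E(1-\eta\cos\zeta)/2$.

We now normalize $E=1$ and write $\kappa^2=\vec k\cdot\mathcal M\vec k$. In the mirror case, we concentrate $b$ near a direction with $n_z=\kappa$. In the limit we obtain the prescribed $\mathcal M_{zz}$ and $P_z=\eta\kappa\cos\zeta$, which covers the range (13).

In the antipodal case, every point of the ellipsoid can be written as $\vec P=\eta\cos\zeta\,\mathcal M\vec k/\kappa$ for some $\vec k$ and $\zeta$. We reach it with three beams, using the rank-one decomposition of Ref. [20].

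The matrix $\mathcal M^{1/2}(\vec k\vec k^{\,T}-\kappa^2)\mathcal M^{1/2}$ is symmetric and traceless. Its quadratic form therefore vanishes on some unit vector, and the restriction to the orthogonal complement is again traceless. Repeating this gives an orthonormal basis $\vec e_j$ on which the form vanishes. The vectors $\vec y_j=\mathcal M^{1/2}\vec e_j$ then obey $\sum_j\vec y_j\vec y_j^{\,T}=\mathcal M$ and, after a choice of signs, $\vec k\cdot\vec y_j=\kappa|\vec y_j|$. With $p_j=|\vec y_j|^2$ and $\vec n_j=\vec y_j/|\vec y_j|$, we find

$$
\sum_jp_j=1,\qquad \sum_jp_j\,\vec n_j\vec n_j^{\,T}=\mathcal M,\qquad \sum_jp_j\,\vec n_j=\frac{\mathcal M\vec k}{\kappa}.
\tag{17}
$$

Let $b$ consist of narrow beams with energies $p_j$ in the directions $\vec n_j$. As the beams shrink, Eq. (16) approaches the prescribed $\mathcal M$ and $\vec P$.

It remains to remove the limit. The quantities $E^\pm$, $\vec P$ and $\mathcal M$ are quadratic in $N$, and they add for signals emitted at different times. The values attained by smooth waveforms of finite duration therefore form a convex set. We have shown that its closure contains the open set defined by the strict inequalities. A convex set in finite dimensions contains the interior of its closure, which completes the proof.

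Result 1 makes the necessity of large asymmetries quantitative. As an illustration, take $E=0.05\,m_f$ and $\mathcal M_{zz}/E=11/21$, the value for a pure $(2,\pm2)$ waveform. A kick of $|v_z|=4000$ km/s then requires $\eta^2\ge0.135$. At least 3.5% of the energy must be antisymmetric, whichever multipoles carry it.

### B. Effect of the multipole content

Fell [13] showed that $|\vec P|\le x_LE$ for waveforms with $\ell\le L$. The optimal constant $x_L$ is the largest zero of a Jacobi polynomial, with $x_2=2/3$. Equivalently, $x_L$ is the norm of $X_k$ truncated to $\ell\le L$. Equation (9) then gives

$$
|\vec k\cdot\vec P|\le\eta\,x_LE .
\tag{18}
$$

This improves the earlier bound by the factor $\eta$. It is attained by Eq. (16) with $\zeta=0$ and $b$ a unit eigenvector of eigenvalue $x_L$. Indeed, $Zb$ has eigenvalue $-x_L$ and is orthogonal to $b$. Unlike Eq. (18), Result 1 needs no truncation, because the memory controls how strongly the radiation is beamed.

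Narrow beams are not needed to approach Eq. (13). If we fix the whole symmetric waveform, Eq. (9) yields

$$
|P_z|\le2\sqrt{E^-}\,\|XN^+\|,
\tag{19}
$$

with equality for $N^-\propto XN^+$. For this choice, the two sides of Eq. (13) agree up to a relative error of order $E^-/E^+$. At small asymmetry, Result 1 is thus sharp around every symmetric waveform.

If $N^+$ contains only $(2,\pm2)$, then $\|XN^+\|^2=(4/9+5/63)E^+=(11/21)E^+$. The dominant asymmetry alone gives at most $(4/3)\sqrt{E^+E^-}$. At fixed $E^-$, all subdominant asymmetries together can raise this maximum by exactly the factor $\sqrt{33/28}\approx1.086$.

### C. Effect of the choice of origin

Asymmetry measures depend on the origin of the coordinates [14,21], while the kick does not. This allows us to strengthen Result 1. Here we consider the complete signal in an inertial frame.

A supertranslation replaces $N(t,\vec n)$ by $N(t+\tau(\vec n),\vec n)$. It leaves $F$, and hence $E$, $\vec P$ and $\mathcal M$, unchanged. It turns $E^+-E^-$ into $\oint d\Omega\,\Gamma(\tau(\vec n)-\tau(R\vec n),\vec n)$, where

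$$
\Gamma(\delta,\vec n)=\mathrm{Re}\int dt\,N(t+\delta,\vec n)\,N(t,R\vec n).
\tag{20}
$$

For almost every $\vec n$, this function is continuous in $\delta$ and tends to zero as $|\delta|\to\infty$. It is bounded by the integrable function $\sqrt{F(\vec n)F(R\vec n)}$.

Since $\Gamma(\delta,R\vec n)=\Gamma(-\delta,\vec n)$, the lag can be optimized separately for each pair of directions $\vec n$, $R\vec n$. A measurable choice of nearly optimal lags can be approximated almost everywhere by smooth functions $\tau$. By dominated convergence, the supremum of $E^+-E^-$ over supertranslations equals $D=\oint d\Omega\,\sup_\delta\Gamma(\delta,\vec n)$. Applying Eq. (12) in every frame gives

$$
(\vec k\cdot\vec P)^2\le\left(E-\frac{D^2}{E}\right)\vec k\cdot\mathcal M\vec k .
\tag{21}
$$

This bound is supertranslation invariant. It is at least as strong as Eq. (12) whenever $E^+\ge E^-$.

The improvement is related to the perpendicular configurations of Ref. [11]. In the mirror case, consider a smooth $(2,\pm2)$ waveform with $N^-_{2,2}=\rho e^{i\psi}N^+_{2,2}$, where $\rho\ll1$ and $\psi$ are constant. A translation $\tau=z_0n_z$ with $z_0=O(\rho)$ changes the antisymmetric part to $N^-+z_0X\dot N^++o(\rho)$.

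Let $I=\mathrm{Im}\int dt\,N^{+*}_{2,2}\dot N^+_{2,2}$. Then $\langle N^-,X\dot N^+\rangle=\tfrac43\rho I\sin\psi$ and $\|X\dot N^+\|^2=\tfrac{11}{21}\|\dot N^+\|^2$. Minimizing the quadratic expression in $z_0$ leaves the antisymmetric energy

$$
\rho^2E^+\left(1-\frac{28}{33}\,\mu\sin^2\psi\right)+o(\rho^2),\qquad
\mu=\frac{I^2}{\int dt\,|N^+_{2,2}|^2\int dt\,|\dot N^+_{2,2}|^2}.
\tag{22}
$$

The factor $\mu\le1$ approaches one for a narrow-band signal. In that limit, a shift of the origin removes 85% of the energy of a perpendicular asymmetry. To this order it removes none of a parallel one.

## IV. KICK FROM A FINITE NUMBER OF MULTIPOLES

So far we have used only energies and memory. We now suppose that some multipoles are known completely, as in a waveform model or an NR simulation, and ask what they imply for the true kick.

### A. Optimal kick interval

Choose finite sets of retained symmetric and antisymmetric multipoles, each closed under $m\to-m$. The two sets may differ. Write $N=u+w$, where $u$ is retained and $w$ is omitted. Let $\Pi^\pm$ project onto the omitted symmetric and antisymmetric multipoles, and set $\Pi=\Pi^++\Pi^-$. Then

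$$
P_z=P_0+2\langle f,w\rangle+\langle w,Tw\rangle,
\tag{23}
$$

with $P_0=\langle u,Xu\rangle$, $f=\Pi Xu$ and $T=\Pi X\Pi$. Here $P_0$ is the momentum computed from the retained multipoles. The operator $T$ has norm at most one and exchanges the ranges of $\Pi^+$ and $\Pi^-$.

Of $w$ we assume only that $\|w^\pm\|^2\le\epsilon^\pm$. For $s>1$, let $G_s=(s^2-T^2)^{-1}$ and

$$
A^\pm(s)=\epsilon^\pm+\langle f^\mp,G_sf^\mp\rangle,\qquad B(s)=\langle f^+,TG_sf^-\rangle .
\tag{24}
$$

From these we form

$$
\Delta_\pm=2\inf_{s>1}\left[s\sqrt{A^+(s)A^-(s)}\pm B(s)\right].
\tag{25}
$$

**Result 2.** *The radiated momentum satisfies*

$$
P_0-\Delta_-\le P_z\le P_0+\Delta_+ .
\tag{26}
$$

*Every value strictly between the end points is attained by a waveform with the given retained multipoles and with $\|w^\pm\|^2=\epsilon^\pm$.*

We prove this with Lagrange multipliers, following the approach used for trust-region problems and problems with two quadratic constraints [22,23]. The maximization is not convex and the space is infinite dimensional, so we establish optimality by an explicit construction.

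Applying $Z$ to the waveform reverses the signs of $P_z$, $P_0$ and $B$ and leaves $A^\pm$ unchanged. It therefore suffices to treat the upper end point.

Take $\lambda^\pm>0$ with $\lambda^+\lambda^-=s^2>1$, and define $\Lambda=\lambda^+\Pi^++\lambda^-\Pi^-$ and $\Lambda'=\lambda^-\Pi^++\lambda^+\Pi^-$. On the omitted multipoles, $\Lambda-T$ is positive definite, because $|\langle w,Tw\rangle|\le2\|w^+\|\|w^-\|$. From $\Lambda T=T\Lambda'$ we obtain $(\Lambda-T)^{-1}=(\Lambda'+T)G_s$. Consequently,

$$
\begin{aligned}
U(\lambda^+,\lambda^-)&:=\lambda^+\epsilon^++\lambda^-\epsilon^-+\langle f,(\Lambda-T)^{-1}f\rangle\\
&=\lambda^+A^+(s)+\lambda^-A^-(s)+2B(s).
\end{aligned}
\tag{27}
$$

With $\bar w=(\Lambda-T)^{-1}f$, completing the square in Eq. (23) gives the identity

$$
P_z-P_0=U-\sum_\pm\lambda^\pm\left(\epsilon^\pm-\|w^\pm\|^2\right)-\langle w-\bar w,(\Lambda-T)(w-\bar w)\rangle .
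\tag{28}
$$

Both subtracted terms are nonnegative. At fixed $s$, the infimum of $U$ over $\lambda^+/\lambda^-$ is $\bar U(s)=2s\sqrt{A^+A^-}+2B$. This proves the upper bound. Taking $w=0$ also shows that $\bar U\ge0$.

To show optimality, we first assume $\epsilon^\pm>0$. The infimum at fixed $s$ is then reached at $\lambda^\pm=s\sqrt{A^\mp/A^\pm}$, which depends smoothly on $s$. Differentiating the first line of Eq. (27) gives

$$
\frac{\partial U}{\partial\lambda^\pm}=\epsilon^\pm-\|\bar w^\pm\|^2=:\sigma^\pm .
$$

Stationarity at fixed $s$ means $\lambda^+\sigma^+=\lambda^-\sigma^-$. Together with the chain rule, this implies

$$
\lambda^+\sigma^+=\lambda^-\sigma^-=\tfrac12\,s\,\bar U'(s).
\tag{29}
$$

If $\bar U'(s)=0$ for some $s$, then $w=\bar w$ has exactly the energies $\epsilon^\pm$. By Eq. (28) it gives $P_z-P_0=\bar U(s)\ge\Delta_+$, so the bound is attained.

Otherwise $\bar U'>0$ for all $s>1$, because $\bar U\to\infty$ as $s\to\infty$. Then $\sigma^\pm>0$, and $\bar w$ alone gives $P_z-P_0=\bar U-s\bar U'$. We put the unused energies $\sigma^\pm$ into a beam of the form (16), with $\zeta=0$ and $b$ concentrated near the north pole. We choose for $b$ a single azimuthal number $m$ that exceeds all retained ones.

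Both $u$ and $\bar w$ contain only retained values of $|m|$, so the beam does not interfere with them. Its momentum approaches $2\sqrt{\sigma^+\sigma^-}=\bar U'$ as it narrows. With the correct energies, we thus come arbitrarily close to

$$
P_z-P_0=\bar U(s)-(s-1)\,\bar U'(s).
\tag{30}
$$

Since $\bar U$ is bounded below, $\bar U'$ is integrable near $s=1$. Hence $(s-1)\bar U'(s)\to0$ along some sequence $s\to1$, and Eq. (30) approaches $\Delta_+$.

If $\epsilon^+=0$, then Eq. (23) is linear in $w^-$, and the maximum of $P_z-P_0$ is $2\sqrt{\epsilon^-}\|f^-\|$. This equals $\lim_{s\to\infty}\bar U(s)$, so the bound is again optimal. The case $\epsilon^-=0$ is analogous.

Finally, the set of all $w$ with $\|w^\pm\|^2=\epsilon^\pm$ is connected. Every intermediate value of $P_z$ therefore occurs, which completes the proof.

A simple estimate shows the size of the interval. Bounding the last term of Eq. (23) by $2\sqrt{\epsilon^+\epsilon^-}$ and maximizing the linear term gives

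$$
\left|\Delta_\pm-2\sqrt{\epsilon^+}\,\|f^+\|-2\sqrt{\epsilon^-}\,\|f^-\|\right|\le2\sqrt{\epsilon^+\epsilon^-}.
\tag{31}
$$

Unless $f$ vanishes, the worst-case truncation error scales with the square root of the omitted energy.

The proof applies to both choices of $Z$. If all multipoles with $\ell\le L$ are retained, the antipodal version can be used with the $z$ axis in any direction. It then gives the optimal interval for every component of the kick.

### B. Closed form of the interval

Suppose that the same multipoles are retained in both parts. For each retained $m$, let them be $\ell_m\le\ell\le L_m$, where $\ell_m=\max(2,|m|)$. This covers the truncations $\ell\le L$ and $\ell=|m|\le L$. For $m\ge0$, define

$$
\begin{aligned}
E^\pm_{\ell,m}&=(2-\delta_{m,0})\int dt\,|N^\pm_{\ell,m}|^2,\\
C_{\ell,m}&=(2-\delta_{m,0})\,\mathrm{Re}\int dt\,N^{+*}_{\ell,m}N^-_{\ell,m}.
\end{aligned}
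\tag{32}
$$

By Eq. (7), $f^\pm$ has a single nonzero multipole for each retained $m$, namely $f^\pm_{L_m+1,m}=d_{L_m+1,m}N^\mp_{L_m,m}$. We thus need only one diagonal element of the resolvent of $T$. For real $|x|>1$ and $L=L_m$, it is

$$
K_m(x):=d^2_{L+1,m}\left[(x-T)^{-1}\right]_{L+1,L+1}=d_{L+1,m}\,\frac{Q_{L+1,m}(x)}{Q_{L,m}(x)},
\tag{33}
$$

where

$$
Q_{\ell,m}(x)=\oint d\Omega\,\frac{{}^{-2}Y^*_{\ell,m}\;{}^{-2}Y_{\ell_m,m}}{x-\cos\theta}.
$$

To verify Eq. (33), note that the $Q_{\ell,m}$ form the first column of $(x-X)^{-1}$. The rows $\ell>L$ of the defining equation state that $x-T$, applied to the entries with $\ell>L$, gives $d_{L+1,m}Q_{L,m}$ in row $L+1$ and zero elsewhere. Inverting $x-T$ yields Eq. (33). The denominator cannot vanish, since the three-term recurrence would then force the whole column to vanish.

Up to normalization, the $Q_{\ell,m}$ are Jacobi functions of the second kind [24]. They consist of polynomials and the logarithm $\ln[(x+1)/(x-1)]$.

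We now use the partial fractions $2sG_s=(s-T)^{-1}+(s+T)^{-1}$ and $2TG_s=(s-T)^{-1}-(s+T)^{-1}$. The terms with $m$ and $-m$ contribute equally, by Eq. (4) and $K_{-m}(x)=-K_m(-x)$. The result is

$$
A^\pm(s)=\epsilon^\pm+\sum_{m\ge0}g_m(s)\,E^\pm_{L_m,m},\qquad
B(s)=\sum_{m\ge0}\tilde g_m(s)\,C_{L_m,m},
\tag{34}
$$

where the sums run over the retained $m$ and

$$
g_m(s)=\frac{K_m(s)-K_m(-s)}{2s},\qquad \tilde g_m(s)=\frac{K_m(s)+K_m(-s)}{2}.
\tag{35}
$$

The width of the interval thus depends on the known waveform only through the highest retained multipole of each $m$.

### C. Phase difference of the dominant multipoles

We now take the mirror case and retain only $(2,\pm2)$. The first row of the recurrence gives $K_2(x)=x-\tfrac23-1/Q_{2,2}(x)$. With $y=x+1$,

$$
\begin{aligned}
Q_{2,2}(x)&=\frac5{32}\int_{-1}^1d\xi\,\frac{(1+\xi)^4}{x-\xi}\\
&=\frac5{32}\left[y^4\ln\frac{x+1}{x-1}-2y^3-2y^2-\frac83y-4\right].
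\end{aligned}
\tag{36}
$$

For $E^\pm_{2,2}>0$, we define an effective phase difference by $\cos\Psi=C_{2,2}/\sqrt{E^+_{2,2}E^-_{2,2}}$. If $h^-_{2,2}$ is a constant multiple of $h^+_{2,2}$, then $\Psi$ is their phase difference. In general, $\Psi$ also accounts for drifting phases and for amplitudes that peak at different times. Result 2 becomes

$$
\begin{aligned}
P_0&=\frac43\sqrt{E^+_{2,2}E^-_{2,2}}\,\cos\Psi,\\
\Delta_\pm&=2\inf_{s>1}\Big[s\sqrt{(\epsilon^++g_2E^+_{2,2})(\epsilon^-+g_2E^-_{2,2})}\\
&\qquad\qquad\pm\tilde g_2\sqrt{E^+_{2,2}E^-_{2,2}}\,\cos\Psi\Big].
\end{aligned}
\tag{37}
$$

The first line is the exact time integral of the dominant flux, Eq. (21) of Ref. [11]. That work estimates the kick by evaluating the phase difference at the peak of the emission. Equation (37) avoids this approximation and adds the optimal error due to all other multipoles. For perpendicular waveforms, $\cos\Psi=0$, it gives the exact supremum of the remaining kick.

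The dominant multipoles fix the direction of the kick if $P_0>\Delta_-$ or $P_0<-\Delta_+$. If $-\Delta_+<P_0<\Delta_-$, both directions are possible. In terms of the subdominant amplitude ratios $\nu^\pm=\sqrt{\epsilon^\pm/E^\pm_{2,2}}$, Eq. (31) yields the convenient form

$$
\left|\frac{3P_z}{4\sqrt{E^+_{2,2}E^-_{2,2}}}-\cos\Psi\right|\le\sqrt{\frac5{28}}\,(\nu^++\nu^-)+\frac32\,\nu^+\nu^- .
\tag{38}
$$

The coefficient $\sqrt{5/28}\approx0.42$ cannot be lowered.

Reference [12] identified two situations in NR data where the dominant term fails to describe the kick: large subdominant amplitudes, and a nearly vanishing dominant cosine. Equation (38) shows that these are the only possibilities. The relative error of the dominant term is small whenever $\nu^+$ and $\nu^-$ are small compared with $|\cos\Psi|$.

## V. CONCLUSIONS

We have determined exactly how multipole asymmetries constrain the kick, first from radiated energies and memory, and then from a finite set of known multipoles. Our findings are as follows.

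(i) The out-of-plane kick obeys Eq. (13), and the full kick vector lies in the ellipsoid (14). No stronger relation among the quantities in either inequality holds for all waveforms.

(ii) For radiation with $\ell\le L$, the known bound on the ratio of momentum to energy improves by the optimal factor $2\sqrt{E^+E^-}/E$.

(iii) A narrow-band asymmetry perpendicular to the dominant symmetric waveform is largely a displacement of the source. Equation (21) removes this freedom from the bound.

(iv) Any finite set of multipoles, together with the omitted energies, confines the kick to the optimal interval (26). Equations (33)–(35) give this interval in closed form.

(v) The dominant phase difference determines the kick up to the optimal errors in Eq. (37). This also decides when it fixes the kick direction.

These results are kinematic. They do not predict $\Psi$ or the radiated energies from the masses and spins, and Result 2 requires upper bounds on the omitted energies as input. Their sum can be obtained from the mass lost by the binary. We have not evaluated the bounds on NR data. Doing so would show how close BBH mergers come to the extremal waveforms, and would attach an error bar to the kick of each waveform model.

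## REFERENCES

[1] A. Peres, Phys. Rev. **128**, 2471 (1962).

[2] J. D. Bekenstein, Astrophys. J. **183**, 657 (1973).

[3] J. A. González, M. Hannam, U. Sperhake, B. Brügmann, and S. Husa, Phys. Rev. Lett. **98**, 231101 (2007).

[4] M. Campanelli, C. O. Lousto, Y. Zlochower, and D. Merritt, Phys. Rev. Lett. **98**, 231102 (2007).

[5] B. Brügmann, J. A. González, M. Hannam, S. Husa, and U. Sperhake, Phys. Rev. D **77**, 124047 (2008).

[6] C. O. Lousto and Y. Zlochower, Phys. Rev. Lett. **107**, 231102 (2011).

[7] D. Merritt, M. Milosavljević, M. Favata, S. A. Hughes, and D. E. Holz, Astrophys. J. **607**, L9 (2004).

[8] V. Varma *et al.*, Phys. Rev. Research **1**, 033015 (2019).

[9] S. Ghosh, P. Kolitsidou, and M. Hannam, Phys. Rev. D **109**, 024061 (2024).

[10] H. Estellés, A. Buonanno, R. Enficiaud, C. Foo, and L. Pompili, arXiv:2506.19911.

[11] J. Mielke, S. Ghosh, A. Borchers, and F. Ohme, *Revisiting the relationship of black-hole kicks and multipole asymmetries*, arXiv:2412.06913.

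[12] J. Mielke, A. Borchers, and F. Ohme, *Uncovering subdominant multipole asymmetries in binary black-hole mergers*, arXiv:2602.17343.

[13] S. D. B. Fell, *The Gravitational Engine: Generating Steady Thrust from Asymmetric Gravitational Wave Emission*, arXiv:2612.13617.

[14] M. Boyle, L. E. Kidder, S. Ossokine, and H. P. Pfeiffer, arXiv:1409.4431.

[15] M. Ruiz, M. Alcubierre, D. Núñez, and R. Takahashi, Gen. Relativ. Gravit. **40**, 1705 (2008).

[16] S. Ma, M. Giesler, V. Varma, M. A. Scheel, and Y. Chen, Phys. Rev. D **104**, 084003 (2021).

[17] D. Christodoulou, Phys. Rev. Lett. **67**, 1486 (1991).

[18] M. Favata, Phys. Rev. D **80**, 024002 (2009).

[19] S. Wehner and A. Winter, J. Math. Phys. **49**, 062105 (2008).

[20] J. F. Sturm and S. Zhang, Math. Oper. Res. **28**, 246 (2003).

[21] M. Boyle, Phys. Rev. D **93**, 084031 (2016).

[22] J. J. Moré and D. C. Sorensen, SIAM J. Sci. Stat. Comput. **4**, 553 (1983).

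[23] B. T. Polyak, J. Optim. Theory Appl. **99**, 553 (1998).

[24] G. Szegő, *Orthogonal Polynomials*, 4th ed. (American Mathematical Society, Providence, 1975).
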